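\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem*{unremark}{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cc{{\bf c}}
\def\one{{\bf 1}}
\def\ee{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Zeros of polynomials interpolating P\'olya frequency sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate the complex zeros of a polynomial $P$ of degree $n$ whose values
$P(0),P(1),\dots$ form a P\'olya frequency sequence, and we settle three
conjectures of Vishnyakova about them. All zeros lie in the disc
$|z+\frac12|\le n-\frac12$, so the largest possible modulus is $n$, as
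conjectured. The proof uses the Grace-Walsh-Szeg\H{o} Theorem to reduce to
Meixner polynomials. It follows that the strip conjecture of Beck, De Loera,
Develin, Pfeifle and Stanley on Ehrhart polynomials, which fails in general,
holds whenever the $h^*$-polynomial is real-rooted. The other two conjectures
are false. For even $n$ the largest zero-free disc about the origin has radius
of exact order $\log n$, and consecutive zeros of a real-rooted $P$ can be at
distance of order $\sqrt n$.
\end{abstract}

\section{Introduction}

Let $P$ be a real polynomial of degree $n\ge1$, let $a>0$, and write
$(a)_k=a(a+1)\cdots(a+k-1)$. Then
\begin{equation}\label{eq:h}
\sum_{k\ge0}\frac{(a)_k}{k!}\,P(k)\,x^k=\frac{h(x)}{(1-x)^{n+a}}
\end{equation}
for a polynomial $h$ of degree at most $n$ with $h(1)\ne0$, which we call the
\emph{numerator} of $P$. Let $U_n(a)$ be the set of those $P$ with positive
leading coefficient whose numerator has no zeros outside $(-\infty,0]$. The main
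case is $U_n:=U_n(1)$. By the theorem of Aissen, Edrei, Schoenberg and
Whitney~\cite{AESW}, $P$ belongs to $U_n$ exactly when $(P(k))_{k\ge0}$ is a
\emph{P\'olya frequency sequence}, meaning that its Toeplitz matrix has no
negative minor.

Much of the literature on these classes deduces real-rootedness of $h$ from
information about $P$. This paper goes in the other direction. We ask how far
from the origin a zero of $P$ can be, how close to the origin some zero must
be, and how widely the zeros can be spaced.

\subsection{Known instances}

The numerator of $z^n$ is an Eulerian polynomial, whose zeros are classically
known to be simple and nonpositive. Brenti~\cite{Brenti} showed more generally
that a monic real-rooted $P$ lies in $U_n$ if it vanishes at all negative
integers above its least zero and at all nonnegative integers below its
greatest zero. Wagner~\cite{Wagner} proved that $U_m\cdot U_n\subseteq U_{m+n}$.
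Members of $U_n$ need not be real-rooted. For example, if $h=(1+x)^n$ then all
zeros of $P$ have real part $-\frac12$; see~\cite{RV}.

Many further examples come from geometry. The Ehrhart polynomial of a
$d$-dimensional lattice polytope has degree $d$, and its numerator for $a=1$ is
the $h^*$-polynomial, which has nonnegative coefficients. The Ehrhart
polynomial therefore lies in $U_d$ as soon as $h^*$ is real-rooted. This is
the case for lattice zonotopes~\cite{BJM}, for ${\bf s}$-lecture hall
simplices~\cite{SV}, and for lattice polytopes of sufficiently large
width~\cite{Nill}.

\subsection{Earlier questions and results on zeros}

Beck, De Loera, Develin, Pfeifle and Stanley~\cite{BDDPS} proved that the real
zeros of an Ehrhart polynomial of degree $d$ lie in $[-d,d-1]$. They
conjectured that all of its zeros lie in the strip
\begin{equation}\label{eq:strip}
-d\le\re z\le d-1 .
\end{equation}
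Counterexamples were found by Higashitani~\cite{Hig} and by Ohsugi and
Shibata~\cite{OS}. Using only nonnegativity of the coefficients of the
numerator, Braun~\cite{Braun} obtained the bound
\begin{equation}\label{eq:braun}
|z+\tfrac12|\le d\,(d-\tfrac12),
\end{equation}
and Bey, Henk and Wills~\cite{BHW} showed that the order $d^2$ is attained.
Braun's bound applies to $U_d$, and we know of no better one in the literature
for that class.

Vishnyakova~\cite{V1} studied the zeros of members of $U_n$ through the two
radii
$$R_n:=\sup_{P\in U_n}\ \max_{P(z)=0}|z|,\qquad
r_n:=\sup_{P\in U_n}\ \min_{P(z)=0}|z| .$$
She observed that the real zeros lie in $[-n,n-1]$, that $R_n\ge n$, that
$r_n=1$ for odd $n$, and that $r_2\ge(1+\sqrt2)/2$. Her paper ends with three
conjectures.

\begin{conj}[{\cite[Open Problem 6.2]{V1}}]\label{conj:R}
For all $n$ one has $R_n=n$.
\end{conj}

\begin{conj}[{\cite[Open Problem 6.1]{V1}}]\label{conj:r}
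The sequence $(r_n)$ is bounded.
\end{conj}

\begin{conj}[{\cite[Open Problem 6.3]{V1}}]\label{conj:gap}
If $P\in U_n$ is real-rooted, then the distance between consecutive zeros of
$P$ is bounded by an absolute constant, which is less than $2$.
\end{conj}

The classes $U_n(a)$ are the subject of~\cite{V2}. Open Problem 7.2 there asks
for the analogue $R_n(a)$ of $R_n$.

\subsection{New results}

Our first result proves Conjecture~\ref{conj:R} and determines $R_n(a)$ for
every $a$.

\begin{theorem}[the outer radius]\label{th:disc}
Let $a>0$ and $P\in U_n(a)$. Then every zero $z$ of $P$ satisfies
\begin{equation}\label{eq:disc}
\Big|z+\frac a2\Big|\le n-1+\frac a2 .
\end{equation}
For nonreal zeros the inequality is strict, and it holds for every real $P$ of
degree $n$ whose numerator is real-rooted. Moreover $R_n(a)=n-1+a$, and in
particular $R_n=n$.
\end{theorem}

Taking $a=1$ improves~\eqref{eq:braun} by a factor of $d$ under the hypothesis
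of real-rootedness.

\begin{corollary}
If a $d$-dimensional lattice polytope has a real-rooted $h^*$-polynomial, then
the zeros of its Ehrhart polynomial lie in the disc $|z+\frac12|\le d-\frac12$,
and hence in the strip~\eqref{eq:strip}.
\end{corollary}

For the class $U_n(a)$, the disc is asymptotically best possible in every
direction.

\begin{prop}\label{pr:sharp}
For every $a>0$ and every real $\theta$ there are $P_n\in U_n(a)$ and zeros
$z_n$ of $P_n$ with $z_n/n\to e^{i\theta}$.
\end{prop}

The next result disproves Conjecture~\ref{conj:r} and gives the true order of
growth.

\begin{theorem}[the inner radius]\label{th:inner}
For all $n$ one has $r_n\le\log_2n+6$. For all sufficiently large even $n$ one
has $r_n\ge\frac1{30}\log n$.
\end{theorem}

Conjecture~\ref{conj:gap} also fails, whatever the constant.

\begin{theorem}[large gaps]\label{th:gap}
Let $K\ge1$ be an integer and let $n\ge7K^2+2$. Then
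$z^{n-2}\,(z-K+\frac12)^2$ belongs to $U_n$.
\end{theorem}

\begin{unremark}
We do not determine the best constants in Theorem~\ref{th:inner}, nor whether
the gaps of order $\sqrt n$ in Theorem~\ref{th:gap} are the largest possible.
\end{unremark}

Section~\ref{sec:setup} writes $P$ as a symmetric multilinear function of
parameters describing $h$. Theorem~\ref{th:disc} and
Proposition~\ref{pr:sharp} are proved in Section~\ref{sec:meixner},
Theorem~\ref{th:inner} in Section~\ref{sec:inner}, and Theorem~\ref{th:gap} in
Section~\ref{sec:gap}.

\section{Symmetric multilinear functions}\label{sec:setup}

Suppose that the numerator $h$ is real-rooted, and normalize so that $h(1)=1$.
Then
\begin{equation}\label{eq:factor}
h(x)=\prod_{j=1}^n\big(c_j+(1-c_j)x\big)
\end{equation}
for some $\cc=(c_1,\dots,c_n)\in\R^n$. A zero $x_j$ of $h$ corresponds to
$c_j=x_j/(x_j-1)$, and factors with $c_j=1$ account for any drop in degree. The
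zeros of $h$ are all nonpositive exactly when $\cc\in[0,1]^n$. With $e_k$
denoting the elementary symmetric functions, define
\begin{equation}\label{eq:Phi}
\Phi(z;\cc):=\sum_{m=0}^ne_{n-m}(\cc)\,\frac{z(z-1)\cdots(z-m+1)}{(a)_m},
\qquad M_n(z,c):=(a)_n\,\Phi(z;c,\dots,c).
\end{equation}

\begin{lemma}\label{lem:basic}
The polynomial with numerator~\eqref{eq:factor} is $P(z)=\Phi(z;\cc)$.
Furthermore,
\begin{align}
\sum_{n\ge0}M_n(z,c)\frac{t^n}{n!}&=(1-ct)^{-a-z}\,\big(1+(1-c)t\big)^z,
\label{eq:egf}\\
\Phi(-a-z;\one-\cc)&=(-1)^n\,\Phi(z;\cc).\label{eq:reflect}
\end{align}
\end{lemma}

\begin{proof}
Differentiating the binomial series $m$ times gives
$$\sum_{k\ge0}\frac{(a)_k}{k!}\,\frac{k(k-1)\cdots(k-m+1)}{(a)_m}\,x^k
=\frac{x^m}{(1-x)^{a+m}} .$$
The numerator of $\Phi(\cdot\,;\cc)$ is therefore
$\sum_me_{n-m}(\cc)x^m(1-x)^{n-m}$, which equals~\eqref{eq:factor}. Summing
first over $n$, the left side of~\eqref{eq:egf} becomes
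$\sum_m\binom zmt^m(1-ct)^{-a-m}$, which is the right side. That side is
unchanged under $(z,c,t)\mapsto(-a-z,1-c,-t)$, so~\eqref{eq:reflect} holds when
all the $c_j$ are equal. Both sides of~\eqref{eq:reflect} are symmetric and
multilinear in $\cc$, so they are determined by these values.
\end{proof}

Here multilinear means of degree at most one in each variable. The following
classical theorem~\cite[Section 3.4]{RS} lets us pass from $\Phi$ to $M_n$.

\begin{theorem}[Grace-Walsh-Szeg\H{o}]\label{th:GWS}
Let $F$ be a symmetric multilinear polynomial with complex coefficients, and
let $c_1,\dots,c_n$ lie in a closed half-plane $H$. Then
$F(c_1,\dots,c_n)=F(c,\dots,c)$ for some $c\in H$.
\end{theorem}

\section{The Meixner family}\label{sec:meixner}

In this section $w:=z+a/2$ and $\rho:=n-1+a/2$. Up to normalization the $M_n$
are Meixner polynomials. The values $c\in(0,1)$ lie outside the range in which
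they are orthogonal on the real line. The case $c=\frac12$ of the recurrence
below is used in~\cite{V1}.

\begin{lemma}\label{lem:meixner}
If $c\in[0,1]$, then every zero of $M_n(\cdot,c)$ has $|w|\le\rho$. If
$c\in\R$, then every nonreal zero of $M_n(\cdot,c)$ has $|w|<\rho$.
\end{lemma}

\begin{proof}
The function $G(t)$ in~\eqref{eq:egf} satisfies
$(1-ct)(1+(1-c)t)\,G'=(z+ac+ac(1-c)t)\,G$. Setting $\gamma=1-2c$ and comparing
coefficients,
$$M_{k+1}=\Big(w-\gamma\big(k+\tfrac a2\big)\Big)M_k
-\frac{\gamma^2-1}4\,k(k+a-1)\,M_{k-1} .$$
Hence $M_n=\det(wI-J)$, where
\begin{equation}\label{eq:J}
J=\gamma D+\sqrt{\gamma^2-1}\;S .
\end{equation}
Here rows and columns are indexed by $0,\dots,n-1$, the matrix $D$ is diagonal
with $D_{kk}=k+a/2$, and the only nonzero entries of $S$ are
$S_{k-1,k}=S_{k,k-1}=\frac12\sqrt{k(k+a-1)}$.

If $|\gamma|\ge1$ then $J$ is real symmetric and all the zeros are real. When
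$|\gamma|=1$ they also satisfy $|w|\le\rho$, since then $J=\pm D$.

Now let $|\gamma|<1$. For a unit vector $v\in\C^n$, with the convention
$v_n=0$,
$$2\,v^*(D\pm S)v=\sum_{k=0}^{n-1}
\big|\sqrt{k+a}\;v_k\pm\sqrt{k+1}\;v_{k+1}\big|^2>0 .$$
Thus $|v^*Sv|<v^*Dv\le\rho$. If $Jv=wv$, then
$w=\gamma\,v^*Dv+i\sqrt{1-\gamma^2}\,v^*Sv$, and so
$|w|^2<\gamma^2\rho^2+(1-\gamma^2)\rho^2=\rho^2$.
\end{proof}

Lemma~\ref{lem:meixner} concerns real $c$, whereas Theorem~\ref{th:GWS} needs a
whole half-plane. A continuity argument supplies one. Let
$$\Omega:=\{z\in\C:\ \im z>0,\ |w|\ge\rho\}.$$

\begin{lemma}\label{lem:half}
If $z\in\Omega$ and $\im c\ge0$, then $M_n(z,c)\ne0$.
\end{lemma}

\begin{proof}
The polynomial $c\mapsto\Phi(z;c,\dots,c)$ is monic of degree $n$. For
$z\in\Omega$ it has no real zero, by Lemma~\ref{lem:meixner}. Since $\Omega$ is
connected, the number of its zeros in the lower half-plane is the same for all
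$z\in\Omega$.

To find this number, put $z=iy$ and $c=z\xi$, and let $y\to+\infty$.
By~\eqref{eq:Phi},
$$z^{-n}\,\Phi(z;z\xi,\dots,z\xi)\longrightarrow
\sum_{m=0}^n\binom nm\frac{\xi^{n-m}}{(a)_m}
=\frac{n!}{(a)_n}\,\xi^nL_n^{(a-1)}(-1/\xi)$$
coefficientwise. The Laguerre polynomial $L_n^{(a-1)}$ has $n$ positive zeros
because $a>0$; see~\cite{Szego}. So for large $y$ all $n$ zeros $\xi$ have
negative real part, and the corresponding points $c=iy\xi$ lie in the lower
half-plane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:disc}]
If the numerator is real-rooted, we may take $P=\Phi(\cdot\,;\cc)$ with
$\cc\in\R^n$. Fix $z\in\Omega$. Theorem~\ref{th:GWS} gives a number $c$ with
$\im c\ge0$ and $(a)_nP(z)=M_n(z,c)$. By Lemma~\ref{lem:half}, $P(z)\neq0$. As
$P$ is real, all of its nonreal zeros satisfy $|w|<\rho$.

Now let $\cc\in[0,1]^n$. For real $z>n-1$, every term of the sum
in~\eqref{eq:Phi} is nonnegative and the last is positive, so $P(z)\ne0$.
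By~\eqref{eq:reflect}, $P$ has no real zero below $-(n-1+a)$ either. This
proves~\eqref{eq:disc}, which implies $|z|\le n-1+a$. The choice $h=1$ gives
$P(z)=(z+a)_n/(a)_n$, which vanishes at $-(n-1+a)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
By conjugation we may assume $0\le\theta\le\pi$. Take $P_n=M_n(\cdot,c)$ with
$1-2c=\cos\theta$. Let $\mu_n$ be the normalized counting measure of the
eigenvalues of $J/\rho$. It is supported in the closed unit disc, and we find
its moments by the trace method of~\cite{KMS}.

The $j$th diagonal entry of $(J/\rho)^k$ is a bounded sum over closed walks of
length $k$. When $j/n\to x\in(0,1)$, it tends to
$$\frac1{2\pi}\int_0^{2\pi}(x\cos\theta+ix\sin\theta\cos\varphi)^k\,d\varphi
=x^k\,\mathsf P_k(\cos\theta),$$
by Laplace's integral for the Legendre polynomial $\mathsf P_k$. The $k$th
moment of $\mu_n$ therefore tends to $\mathsf P_k(\cos\theta)/(k+1)$. For
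$|\xi|<1$ it follows that
$$\int\frac{d\mu_n(u)}{(1-\xi u)^2}\longrightarrow
\sum_{k\ge0}\mathsf P_k(\cos\theta)\,\xi^k=(1-2\xi\cos\theta+\xi^2)^{-1/2}.$$
Suppose that infinitely many of the supports were at distance at least $\ee>0$
from $e^{i\theta}$. Then the limit would have modulus at most $4/\ee^2$ at
$\xi=te^{-i\theta}$ for all $t<1$ close to $1$. But it is unbounded there.
Since $\rho/n\to1$, the result follows.
\end{proof}

\section{Zero-free discs}\label{sec:inner}

From now on $a=1$. We write $w=z+\frac12$ and $p(w)=P(z)$, so that the integers
$z$ correspond to the half-integers $w$.

\subsection{Proof of the upper bound in Theorem~\ref{th:inner}}

Let $P\in U_n$, and let $m$ be the least integer with $4^m\ge n$, so that
$2m<\log_2n+2$. It suffices to show that $p$ has a zero with $|w|<2m+\frac72$.
Suppose instead that its zeros $w_1,\dots,w_n$ all have modulus at least
$2m+\frac72$. For integers $|j|\le2m+1$ put
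\begin{equation}\label{eq:sigma}
\sigma(j):=\log\frac{P(j)}{P(j-1)}
=\sum_{\nu=1}^n\int_{-1/2}^{1/2}\frac{dt}{j+t-w_\nu} .
\end{equation}

The sequence $(P(k))_{k\ge0}$ is log-concave, being a P\'olya frequency
sequence. It is nondecreasing, because $h(x)/(1-x)^n$ has nonnegative
coefficients. Comparing coefficients in~\eqref{eq:h} gives $P(1)\ge(n+1)P(0)$.
By~\eqref{eq:reflect}, the same three facts hold for $(-1)^nP(-1-z)$. Hence the
numbers $\tau_i:=\sigma(2i+1)-\sigma(-2i-1)$ satisfy
$$\tau_0\ge\tau_1\ge\dots\ge\tau_m\ge0,\qquad\tau_0\ge2\log(n+1).$$

We estimate $\Sigma:=\sum_{i=0}^m(-1)^i\binom{2m+1}{m-i}\tau_i$ in two ways.
The partial sums of its coefficients are
$$\sum_{i=0}^I(-1)^i\binom{2m+1}{m-i}=\binom{2m}m+(-1)^I\binom{2m}{m-I-1}
\ge\frac1{m+1}\binom{2m}m ,$$
so summation by parts gives $\Sigma\ge\frac2{m+1}\binom{2m}m\log(n+1)$.

On the other hand, $\Sigma$ is, up to sign, the central difference of $\sigma$
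at $0$ of order $2m+1$ and step $2$. If $|v|\ge2m+3$, the same difference of
the function $x\mapsto1/(x-v)$ has modulus
$$\frac{2^{2m+1}(2m+1)!}{\prod_{i=0}^m|v^2-(2i+1)^2|}
\le\frac{2^{2m+1}(2m+1)!}{\prod_{i=0}^m4(m+1-i)(m+2+i)}=\frac1{4(m+1)} .$$
Applying this with $v=w_\nu-t$ in~\eqref{eq:sigma} gives
$\Sigma\le n/(4(m+1))$.

The two estimates yield $8\binom{2m}m\log(n+1)\le n$. Since
$\binom{2m}m\ge4^m/(2m+1)\ge n/(2m+1)$, we obtain
$8\log(n+1)\le2m+1<\log_2n+3$. This is false for every $n\ge1$. \qed

\subsection{A criterion for membership in $U_n$}

The lower bound comes from perturbing $w^n$. We first need points at which the
numerator of $w^n$ has a known sign and is not too small. Define
$$f_m(s):=\Big(-\frac d{ds}\Big)^m\frac1{2\cosh(s/2)},\qquad s\in\R .$$
The use of partial fractions to locate the zeros of Eulerian polynomials is
classical; see for instance Sobolev~\cite{Sob}.

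\begin{lemma}\label{lem:euler}
Write $\zeta=s-\pi i$. For all $m\ge0$ and all real $s$,
\begin{equation}\label{eq:upper}
|f_m(s)|\le\tfrac14\,m!\,|\zeta|^{1-m}.
\end{equation}
If $n\ge1$, $0\le k\le n$, and $s=\pi\cot\theta_k$ with
$\theta_k=\pi(k+\frac12)/(n+1)$, then
\begin{equation}\label{eq:lower}
(-1)^kf_n(s)\ge n!\,|\zeta|^{-n-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta_l=s-(2l+1)\pi i$. Differentiating the partial fraction expansion of
$f_0$ gives
$$f_m(s)=2\,m!\,\im\sum_{l\ge0}(-1)^l\zeta_l^{-m-1}.$$
We have $|\zeta_l|\ge|\zeta|$ and $\sum_l|\zeta_l|^{-2}\le\frac18$, which
proves~\eqref{eq:upper} for $m\ge1$. For $m=0$ it follows from $f_0\le\frac12$
and $|\zeta|\ge\pi$.

Next write $\zeta_l=\zeta(1+l\beta)$, where $\beta=-2\pi i/\zeta$ has real part
$2\pi^2/|\zeta|^2>0$. Euler's integral for $n!\,(1+l\beta)^{-n-1}$ gives
$$f_n(s)=2\im\left(\zeta^{-n-1}\int_0^\infty
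\frac{x^ne^{-x}}{1+e^{-\beta x}}\,dx\right).$$
Since $\re\frac1{1+q}>\frac12$ for $|q|<1$, the integral has real part at least
$n!/2$. At $s=\pi\cot\theta_k$ we have $\zeta=|\zeta|e^{-i\theta_k}$, so
$\zeta^{-n-1}=i(-1)^k|\zeta|^{-n-1}$. This proves~\eqref{eq:lower}.
\end{proof}

For $X\ge1$, let $\ell=\ell_X$ be the logarithm, continued to the left of $X$
by its quadratic Taylor polynomial:
$$\ell(x):=\begin{cases}
\log X-\dfrac32+\dfrac{2x}X-\dfrac{x^2}{2X^2}&0\le x\le X,\\[2mm]
\log x&x\ge X .\end{cases}$$
Then $\ell'>0$, $\ell''(x)=-1/\max(x,X)^2$, and $\ell(x)\ge\log x$. The next
proof combines Lemma~\ref{lem:euler} with a dominant term argument in the style
of Hutchinson~\cite{Hut}.

\begin{lemma}\label{lem:criterion}
Let $W\ge X$ be an integer and let $n\ge1000W^2$ be even. Let $p$ be an even,
real, monic polynomial of degree $n$ such that
\begin{enumerate}
\item[(i)] $|p(w)/w^n-1|\le n^{-2}$ whenever $|w|\ge W$;
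\item[(ii)] $p(x)=e^{n\ell(x)}$ at every half-integer $x\in(0,W)$.
\end{enumerate}
Then $P(z)=p(z+\frac12)$ belongs to $U_n$.
\end{lemma}

\begin{proof}
Write $p(w)=\sum_{j=0}^np_jw^{n-j}$, and put $f=\sum_jp_jf_{n-j}$ and
$x_j=j+\frac12$. For $s>0$,
\begin{equation}\label{eq:f}
f(s)=\sum_{j\ge0}(-1)^jp(x_j)e^{-sx_j}
=\frac{e^{-s/2}\,h(-e^{-s})}{(1+e^{-s})^{n+1}} .
\end{equation}
By analyticity, the first and last expressions agree for all real $s$. It is
therefore enough to find $s_0>s_1>\dots>s_n$ with $(-1)^kf(s_k)>0$, for then
$h$ has $n$ negative zeros. Let $K=10W$.

For $K\le k\le n-K$ take $s_k=\pi\cot\theta_k$. At these points
$$|\zeta|=\frac\pi{\sin\theta_k}\le\frac{\pi(n+1)}{2K+1}\le\frac{\pi n}{20W},$$
so $eW|\zeta|/n<\frac12$. Hypothesis (i) and Cauchy's estimates give
$|p_j|\le n^{-2}W^j$ for $j\ge1$. Using~\eqref{eq:upper} and
$n!/(n-j)!\ge(n/e)^j$, we get
$$|f(s_k)-f_n(s_k)|\le n!\,|\zeta|^{-n-1}\cdot\frac{|\zeta|^2}{4n^2}
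\sum_{j\ge1}\Big(\frac{eW|\zeta|}n\Big)^j<n!\,|\zeta|^{-n-1}.$$
By~\eqref{eq:lower}, $f(s_k)$ has the required sign.

For $0\le k<K$ take $s_k=n\ell'(x_k)>0$. We have $\ell''\le-(K+1)^{-2}$ on
$[0,K+1]$, and $n\ge8(K+1)^2$. Therefore
$$n\big(\ell(x_j)-\ell(x_k)-\ell'(x_k)(x_j-x_k)\big)\le-4|j-k|$$
when $|j-k|=1$, and by concavity for all $j\ge0$. Hypotheses (i) and (ii) show
that $p(x_j)>0$ and $|\log p(x_j)-n\ell(x_j)|\le1$ for all $j\ge0$. At $s=s_k$,
the terms with $j\ne k$ in~\eqref{eq:f} thus have total modulus at most
$2e^2/(e^4-1)<1$ times that of the $k$th term. Hence $(-1)^kf(s_k)>0$.

For $n-K<k\le n$ take $s_k=-s_{n-k}$. The signs are correct because $f$ is an
even function and $n$ is even.

The points decrease within each of the three ranges. At the first junction,
$$s_{K-1}=\frac n{K-\frac12}>\frac{n+1}{K+\frac12}=\frac\pi{\theta_K}>s_K ,$$
and the second junction is its mirror image.
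\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{th:inner}}

We construct a polynomial that satisfies Lemma~\ref{lem:criterion} and is close
to an exponential on a disc. The construction uses the following estimate
twice. If $q$ has degree less than $2M$, and $|q|\le1$ at the $2M$
half-integers in $(-M,M)$, then Lagrange's formula gives
\begin{equation}\label{eq:lagrange}
|q(w)|\le\sum_{j=0}^{2M-1}\frac{(3M)^{2M-1}}{j!\,(2M-1-j)!}
=\frac{(6M)^{2M-1}}{(2M-1)!}\le e^{6M}\qquad(|w|\le2M).
\end{equation}

Let $n$ be even and large, choose an even integer $m\in[n/3,n/2]$, and put
$$L=\Big\lfloor\frac{\log n}{29}\Big\rfloor,\qquad X=e^{7L},\qquad
W=\lceil4X^2\rceil,\qquad\delta=\frac1{30L},\qquad
\lambda=\ell(0)=\log X-\tfrac32 .$$
Since $W^2=O(n^{28/29})$, for large $n$ we have
\begin{equation}\label{eq:large}
n\ge1000W^2\qquad\text{and}\qquad2n\,e^{6W}<e^{n\delta}.
\end{equation}
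Set $A=e^{n(\lambda+\delta)}$ and $B=e^{n(\lambda-2\delta)}$. Because
$m/(2L+1)\ge n/(9L)\ge3n\delta$,
\begin{equation}\label{eq:AB}
A\,2^{-m}\le A\Big(\frac L{L+\frac12}\Big)^m\le A\,e^{-m/(2L+1)}\le B .
\end{equation}

\paragraph{The exponential.}
Let $\phi$ be the polynomial of degree less than $2L$ that agrees with
$\ell(|x|)$ at the half-integers in $(-L,L)$. It is real and even. Since
$0\le\ell(x)-\lambda\le2x/X$ on $[0,X]$, estimate~\eqref{eq:lagrange} gives
$$|\phi(w)-\lambda|\le2Le^{-L}\le\delta\qquad(|w|\le2L)$$
for large $n$. Thus $E:=e^{n\phi}$ satisfies $Be^{n\delta}\le|E(w)|\le A$ for
$|w|\le2L$, and its $j$th Taylor coefficient has modulus at most $A(2L)^{-j}$.
Let $T$ be the sum of the terms of degree less than $m$ in its Taylor series.
We claim that
\begin{align}
|E(w)-T(w)|+|w|^n&\le3B\,(|w|/L)^m&&(|w|\le L),\label{eq:a}\\
|T(w)|&\le mB\,(|w|/L)^m&&(|w|\ge L+\tfrac12),\label{eq:b}\\
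0\le e^{n\ell(x)}-x^n&\le B\,(x/L)^m&&(x\ge L+\tfrac12).\label{eq:c}
\end{align}
For~\eqref{eq:a}, the Taylor remainder is at most $2A(|w|/2L)^m$. Now
use~\eqref{eq:AB} and $L^n\le B$. For~\eqref{eq:b}, combine~\eqref{eq:AB} with
$|T(w)|\le mA\max(1,|w|/2L)^m$. In~\eqref{eq:c} the difference is nonnegative,
and it vanishes for $x\ge X$. On $[L+\frac12,X]$ it suffices to show that
$$2nx/X-m\log(x/L)\le-2n\delta .$$
The left side is convex in $x$, so we check the two endpoints. At
$x=L+\frac12$ it is at most $n\delta-3n\delta$. At $x=X$ it is at most
$2n-\frac n3\log(X/L)$, which is less than $-n$ for large $n$.

\paragraph{The polynomial.}
Let $q$ be the polynomial of degree less than $2W$ with
$$q(x)=\frac{e^{n\ell(|x|)}-x^n-T(x)}{(x/L)^m}$$
at the half-integers in $(-W,W)$, and define
$$p(w):=w^n+T(w)+(w/L)^mq(w).$$
Then $p$ is real and even. It is monic of degree $n$, since $m+2W<n$. It
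satisfies hypothesis (ii) of Lemma~\ref{lem:criterion} by construction.

At the nodes with $|x|<L$ we have $e^{n\ell(|x|)}=E(x)$, so~\eqref{eq:a} gives
$|q(x)|\le3B$. At the remaining nodes, \eqref{eq:b} and~\eqref{eq:c} give
$|q(x)|\le(m+1)B$. By~\eqref{eq:lagrange},
\begin{equation}\label{eq:q}
|q(w)|\le n\,e^{6W}B\qquad(|w|\le2W).
\end{equation}

On the circle $|w|=W$, estimates \eqref{eq:large}, \eqref{eq:b}
and~\eqref{eq:q} yield
$$|p(w)-w^n|\le2n\,e^{6W}B\,W^m\le X^nW^{n/2}\le2^{-n}W^n .$$
Since $p(w)/w^n-1$ is a polynomial in $1/w$, the maximum principle gives
hypothesis (i). Hence $P\in U_n$.

On the disc $|w|\le L$, estimates \eqref{eq:large}, \eqref{eq:a}
and~\eqref{eq:q} yield
$$|p(w)-E(w)|\le(3+ne^{6W})B<Be^{n\delta}\le|E(w)| ,$$
so $p$ has no zero there. Therefore $r_n\ge L-\frac12$, which exceeds
$\frac1{30}\log n$ for large $n$. \qed

\section{Gaps between real zeros}\label{sec:gap}

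It is shown in~\cite{WEP} that multiplying an Ehrhart polynomial by a high
power of a suitable linear factor makes its numerator real-rooted. Our examples
have a similar form. We treat them directly, by dominant terms and Rolle's
theorem, in order to get an explicit exponent.

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Put $N=n-2\ge7K^2$ and $b=K-\frac12$, and let
$$F_i(x):=\sum_{j\ge1}j^N(j-b)^ix^j\qquad(i=0,1,2).$$
Each $F_i$ is a rational function that vanishes at infinity and has its only
pole at $1$. It suffices to find $n$ distinct zeros of $F_2$ in $(-\infty,0]$.

Let $\varrho_j=(1+1/j)^N$, which decreases in $j$, and let
$t_k=1/(27\varrho_k)$. Then $0<t_1<\dots<t_K<1$. On the circle $|x|=t_k$, the
ratio of the moduli of the terms $j+1$ and $j$ of $F_i$ is
$$\frac{\varrho_j}{27\varrho_k}\,\Big|\frac{j+1-b}{j-b}\Big|^i .$$
The last factor lies in $[\frac19,9]$ because $b$ is a half-integer. For
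$j\ge k$ the ratio is therefore at most $\frac13$. For $1\le j<k\le K$ we have
$\varrho_j/\varrho_k\ge(1-k^{-2})^{-N}\ge e^7>729$, so the ratio is at least
$3$. Thus, for $k\le K$, the $k$th term of $F_i$ exceeds the sum of the moduli
of all the others on $|x|=t_k$.

In particular $F_2(-t_k)$ has sign $(-1)^k$. Together with the zero at the
origin, this gives $K$ distinct zeros of $F_2$ in $(-t_K,0]$.

The numerator of $F_0$ is Eulerian, so $F_0$ has $N$ simple zeros, all in
$(-\infty,0]$. By Rouch\'e's theorem exactly $K$ of them satisfy $|x|\le t_K$.
The other $N-K\ge1$ lie in $(-\infty,-t_K)$.

Now set $g_i(t)=t^{-b}F_i(-t)$ for $t\ge t_K$, so that $t\,g_i'=g_{i+1}$ for
$i=0,1$. Each $g_i$ tends to $0$ at infinity. Since $K>b$, all three have the
same sign at $t_K$, so $|g_0|$ and $|g_1|$ are increasing there. For $i=0,1$,
the function $g_{i+1}$ consequently vanishes between $t_K$ and the first zero
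of $g_i$, between any two consecutive zeros of $g_i$, and beyond the last one.
It follows that $g_2$ has at least $N-K+2$ distinct zeros in $(t_K,\infty)$.
In total $F_2$ has $N+2=n$ distinct nonpositive zeros, as required.
\end{proof}

\end{document}
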